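\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{BURSTS AND EXTINCTION IN THE COMPLEX-FIELD MODEL OF CONSCIOUSNESS}\vspace{0.5in}

Novikov's model, in which automatic and conscious processes are the real and imaginary parts of a cortical current, is analyzed without any smallness assumption. Under white noise of intensity $D$, the probability that the firing rate ever exceeds a large level $R$ is found up to constant factors for all $D$. It changes its form at $D=1$, and blow-up in finite time is possible exactly when $D>2$. For real sensory input, the imaginary field either blows up or dies out exponentially. Sharp thresholds are also obtained for rough and for steady deterministic inputs. The same analysis gives the exact exponent of the distribution near the pole in the one-pole model of complex Langevin dynamics.\vspace{1in}

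A model can be tested only when its consequences are known. Novikov [1] proposed to represent the automatic ($A$) and conscious ($C$) processes in the brain by the real and imaginary parts of one field. He observed that for a purely imaginary field (a dream) the bounded nonlinearity $\tanh$ turns into the unbounded $\tan$, and he suggested that this accounts for the unusual intensity of dreams. Later papers added quaternions and an external excitation [2], and then random inputs [3]. As far as we know, three questions have remained open. Does the singular behavior survive when the $A$-field and the input are not small? How intense are the bursts? Can the $C$-field last? In this Letter we answer these questions for the spatially uniform model.

The equation for the current density $g=\alpha+i\psi$ is [1,2]:
\begin{equation}
\frac{dg}{dt}+kg=\tanh(g+\sigma)+\varphi \tag{1}
\end{equation}
Here $k>0$, the excitation $\varphi(t)$ is real, and $\sigma=\sigma_1(t)+i\sigma_2$ is the sensory input. We take $\sigma_2=0$ except in statement (III) below. For real input the imaginary part of a quaternion field keeps its direction, so (1) covers that version too. Put $z=g+\sigma$. The intensity of firing is $F=|\tanh z|$, and $\tau$ denotes the lifetime of the solution.

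For real input and $x=\alpha+\sigma$ we have:
\begin{equation}
\frac{d\psi}{dt}=\frac{\sin2\psi}{\cosh2x+\cos2\psi}-k\psi\le\tan\psi-k\psi,\qquad 0<\psi<\frac\pi2 \tag{2}
\end{equation}
The dream equation of [1] is the case of equality, $x=0$. Let $\psi_*=0$ for $k\le1$, and for $k>1$ let $\psi_*$ be the root of $\tan\psi=k\psi$ in $(0,\pi/2)$. If $0<\psi(0)\le\psi_*$, no input can raise $\psi$ above $\psi_*$. If $\psi_*<\psi(0)<\pi/2$, the dream reaches the pole $z=i\pi/2$ in finite time.

To treat general solutions we move the pole to the origin by setting $w=\bar z+i\pi/2=x+iy=re^{i\theta}$. Then (1) becomes:
\begin{equation}
dw=\Big[\frac1w+h(w)\Big]dt+d\xi,\qquad h(w)=\coth w-\frac1w-kw+ik\Big(\frac\pi2-\sigma_2\Big) \tag{3}
\end{equation}
where $\xi=\sigma_1+\int(k\sigma_1+\varphi)\,dt$ is real and is assumed continuous. We work in the strip $S=\{0<y<\pi/2\}$ and take $0\le\sigma_2<\pi/2$. The drift points inward on the lower side of $S$. On the upper side it points inward, or that side is invariant. So solutions remain in $S$. If $\tau<\infty$, then $w\to0$ as $t\to\tau$, because the drift grows at most linearly away from the pole and the time needed to cross a fixed annulus is bounded below. Near the pole $rF\to1$, and elsewhere in $S$ the intensity is bounded.

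We write $\asymp$ for equality up to positive constant factors. For small $\varepsilon$ define:
\begin{equation}
p(\varepsilon)=\begin{cases}
\varepsilon^{2-D}, & 0<D<1\\
\varepsilon\log(1/\varepsilon), & D=1\\
\varepsilon^{2/D-1}, & 1<D<2\\
1/\log(1/\varepsilon), & D=2\\
1, & D>2
\end{cases} \tag{4}
\end{equation}
In the first three statements the excitation is white noise: $\varphi\,dt=\sqrt D\,dW$, where $W$ is a standard Wiener process and $D>0$.

\medskip
(I) \emph{Let $\sigma(t)$ be any real, bounded, Lipschitz function, and let $\psi_*<\psi(0)<\pi/2$. Then, for every $k>0$ and every $\alpha(0)$,}
\begin{equation}
\mathbf P\Big\{\sup_{t<\tau}F(t)>R\Big\}\asymp p(1/R),\qquad R\to\infty \tag{5}
\end{equation}
\emph{For $D\le2$ we have $\tau=\infty$ almost surely. For $D>2$ we have $0<\mathbf P\{\tau<\infty\}<1$.}

\medskip
(II) \emph{For the same inputs and any $0<\psi(0)<\pi/2$, the field $\psi$ decays exponentially, almost surely on the event $\tau=\infty$. If $\sigma$ is constant, then on this event}
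\begin{equation}
\lim_{t\to\infty}\frac{\log\psi(t)}t=\langle\cosh^{-2}x\rangle-k=-\frac2D\big\langle[\tanh x-k(x-\sigma)]^2\big\rangle \tag{6}
\end{equation}
\emph{where the average is taken with density proportional to $(\cosh x)^{2/D}e^{-k(x-\sigma)^2/D}$.}

\medskip
(III) \emph{Let $\sigma$ be constant with $0<\sigma_2<\pi/2$, and let $\tan u>k(u-\sigma_2)$ for $0\le u<\pi/2$, which always holds if $k\le1$. For $D<2$ and any initial point in $S$, the lower and upper limits as $T\to\infty$ of}
\begin{equation}
\frac1T\int_0^T\mathbf P\{r(t)<\varepsilon\}\,dt \tag{7}
\end{equation}
\emph{are both $\asymp\varepsilon^2p(\varepsilon)$. Thus the mean fraction of time with $F>R$ is of order $R^{-2}p(1/R)$.}

\medskip
The other two statements concern deterministic real inputs.

\medskip
(IV) \emph{Let $\varphi$ be locally bounded, and let $|\sigma(t)-\sigma(t')|\le c_0|t-t'|^{1/2}$ for small $|t-t'|$. If $c_0<2\sqrt2$, the initial points in $S$ with $\tau<\infty$ form a set of zero area. If $c_0=2\sqrt2$, this set can have interior points, for every $k$.}

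\medskip
(V) \emph{For $\varphi=0$ and constant $\sigma$ there is at most one steady state with $0<\psi<\pi/2$. It exists and is exponentially stable exactly when $|\sigma|>\sigma_c(k)$, with $\sigma_c$ given below. As $|\sigma|$ decreases to $\sigma_c$, its amplitude $\psi$ tends to zero if and only if $k\le2/3$.}

\medskip
Let us indicate what is known from other fields. For $k=0$, equation (3) is the dipolar Loewner equation [4]. For $h=0$ and $\xi=\sqrt D\,W$ it is the centered Schramm--Loewner flow with $\kappa=2D$, and the threshold $D=2$ corresponds to the transition at $\kappa=4$ of Rohde and Schramm [5]. Martingales made of powers of $y$ and $r$ also come from [5], and $2/D-1$ is the classical hitting exponent of a real Bessel process. The number $2\sqrt2$ is Lind's constant [6] in our normalization. These results do not apply directly to (3), since the relaxation produces an imaginary drift. This drift acts in a direction without noise and cannot be removed by a change of measure. Complex driving functions of small H\"older norm were treated in [7]. We have not found the law (4), with its second transition at $D=1$, in the literature.

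We begin the proofs near the pole. Below, $c$ and $K$ are positive constants which may change from line to line. They do not depend on $\varepsilon$ or on the starting time. The generator of (3) is:
\begin{equation}
L=L_0+h_1\partial_x+h_2\partial_y,\qquad L_0=\frac D2\partial_x^2+\frac{x\partial_x-y\partial_y}{r^2} \tag{8}
\end{equation}
Here $h_2=\operatorname{Im}h$, while $h_1$ is the sum of $\operatorname{Re}h$ and the bounded drift of $\xi$. In a small half-disc $r\le\delta<1$, $y>0$, we have $|h_1|\le H$ and $0<h_0\le h_2\le H$. Nothing else about $h_1,h_2$ is used in the local analysis. The radius $\delta$ will be decreased finitely many times, independently of $\varepsilon$.

In the half-disc $Lx^2\ge D/2$. Hence, for $\rho\le\delta$:
\begin{equation}
\mathbf E\{\text{time to leave }0<r<\rho\}\le2\rho^2/D \tag{9}
\end{equation}
Let $P_\varepsilon(w)$ be the probability of reaching $r=\varepsilon$ before $r=\delta$. We claim that:
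\begin{equation}
P_\varepsilon\le Kp(\varepsilon)\ \text{ on the arc }r=\delta/2,\qquad P_\varepsilon\ge cp(\varepsilon)\ \text{ on }O \tag{10}
\end{equation}
where $O$ is a small closed disc around $iy_0$, and $y_0>0$ is any sufficiently small fixed number. Suppose that in the half-annulus $\varepsilon\le r\le\delta$ we have $V\ge0$, $LV\le0$, $LU\ge0$, and $U$ is bounded above. It\^o's formula and optional stopping give:
\begin{equation}
\frac{U(w)-\sup_{r=\delta}U^+}{\sup_{r=\varepsilon}U^+}\le P_\varepsilon(w)\le\frac{V(w)}{\inf_{r=\varepsilon}V} \tag{11}
\end{equation}
It remains to construct $U$ and $V$. We put $a=2/D-1$ and $s=\sin\theta$.

Consider first $D>1$, so that $|a|<1$. Take $M=r^{-a}\cos[a(\theta-\pi/2)]\asymp r^{-a}$ for $D\ne2$, and $M=\log(1/r)$ for $D=2$. On holomorphic functions $L_0$ acts as $(D/2)\partial_w^2+w^{-1}\partial_w$. Therefore $L_0M=0$ and $|LM|\le Kr^{-a-1}$. To absorb this error take $Z=Q^{\mu/2}$, where $Q=x^2+\eta y^2$ and $\mu=1-1/D$. Differentiation gives:
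\begin{equation}
L_0Z=\frac{\mu Z}{Q^2r^2}\Big\{(x^2-\eta y^2)\Big[\Big(1-\frac D2\Big)x^2-\Big(\frac D2-\eta\Big)y^2\Big]+\frac{\mu D}2x^2r^2\Big\} \tag{12}
\end{equation}
For $D<2$ choose $\eta=D/(4-D)$. The first term in the braces then equals $(1-D/2)(x^2-\eta y^2)^2$. For $D\ge2$ choose $\eta=1/D$. The whole expression in the braces then equals $x^4/2+(1/2-D^{-2})y^4$. In both cases that expression is at least $cr^4$. Since $|\nabla Z|\le Kr^{\mu-1}$, we get $LZ\ge cr^{\mu-2}$ for small $\delta$.

Because $-a<\mu<1-a$, the functions $U=M+Z$ and $V=M-Z$ satisfy our conditions, and both are $\asymp M$. For $1<D\le2$ they tend to infinity at the pole, and (11) gives (10). For $D>2$, $V$ tends to zero at the pole. The probability of reaching $r=\delta$ first is at most $V(w)/\inf_{r=\delta}V\le1/2$ on $O$, which again gives (10). In this case, letting $\varepsilon\to0$ and using (9), we see that from $O$ the pole is reached in finite time with probability at least $1/2$.

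Now let $D\le1$. Put $\gamma=2-D$ and $\beta=Da^2$. Then $1\le\gamma\le a$, $\beta\ge1$ and $\beta+\gamma=2a$. Direct calculation gives, for any $j$ and $q$:
\[
L_0(y^jr^{-q})=y^jr^{-q-2}\Big\{\frac D2q\,[a+(q-2a)\cos^2\theta]-j\Big\}
\]
In particular, with $M_\nu=s^\beta r^{-\nu}$:
\begin{equation}
L_0r^{-\nu}=\frac D2\nu\,[as^2-(a-\nu)(1-s^2)]\,r^{-\nu-2} \tag{13}
\end{equation}
\begin{equation}
L_0M_\nu=\frac D2(\nu-\gamma)\,[a+(\beta+\nu)(1-s^2)]\,s^\beta r^{-\nu-2} \tag{14}
\end{equation}
For $0<\nu<a$, $\nu\ne\gamma$, define:
\[
N_\nu=r^{-\nu}+\frac{K_\nu}{\gamma-\nu}M_\nu
\]
The bracket in (13) is below a negative constant for small $s$. For the remaining $s$ the contribution of (14) dominates if $K_\nu$ is large. So $L_0N_\nu\le-cr^{-\nu-2}$. Since $\beta\ge1$, we have $|\nabla N_\nu|\le Kr^{-\nu-1}$, and thus $LN_\nu\le-cr^{-\nu-2}$ for small $\delta$.

From now on, for $D\le1$, we write $M=M_\gamma$ and $N=N_{\gamma-1/2}\asymp r^{1/2-\gamma}$. By (14), $L_0M=0$, so $|LM|\le Kr^{-\gamma-1}$. On the other hand $LN\le-cr^{-\gamma-3/2}$. Hence $L(M+N)\le0\le L(M-N)$.

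For $D<1$ take $U=M-N$. It is at most $r^{-\gamma}$ and tends to infinity along the axis $x=0$. This gives the lower bound in (10). For the upper bound fix $\nu\in(\gamma,a)$ and take:
\begin{equation}
V=\frac{K_\nu}{\nu-\gamma}(M+N)+\varepsilon^{\nu-\gamma}N_\nu \tag{15}
\end{equation}
Clearly $LV\le0$. For $r\ge\varepsilon$ we have $\varepsilon^{\nu-\gamma}M_\nu\le M$, so $V\ge\varepsilon^{\nu-\gamma}r^{-\nu}$. Thus $V\ge\varepsilon^{-\gamma}$ on the inner arc, while $V\le K$ at $r=\delta/2$. This proves (10) for $D<1$.

For $D=1$ we have $a=\beta=\gamma=1$ and $M=s/r$. Formula (13), the derivative of (14) in $\nu$, and $L_0(M\log y)=-M/r^2$ give:
\[
L_0\frac1r=\frac s2\,\frac M{r^2},\qquad L_0(M\log r)=\Big(s^2-\frac32\Big)\frac M{r^2},\qquad L_0(M\log s)=\Big(\frac12-s^2\Big)\frac M{r^2}
\]
With $\ell=\log(1/\varepsilon)$ we take:
\begin{equation}
V=\frac1r+M\log\frac r\varepsilon+\ell N,\qquad U=\frac4r+M\log\frac{rs^3}\varepsilon+\frac{\sqrt y}r-\ell N \tag{16}
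\end{equation}
On the first two terms of $V$ the operator $L_0$ gives $(s^2+s/2-3/2)M/r^2\le0$. Their gradient is at most $K\ell r^{-2}$, which is absorbed by $\ell LN\le-c\ell r^{-5/2}$. So $LV\le0$, and (11) gives $P_\varepsilon\le K\varepsilon\ell$.

On the first two terms of $U$ the operator $L_0$ gives $2s(1-s)M/r^2\ge0$. Collecting the other contributions, and using $h_2\ge h_0$ for the derivative of $\sqrt y$, we find:
\[
LU\ge-\frac{3H|\log s|+K\ell}{r^2}+\frac{c\ell-K}{r^{5/2}}+\frac{h_0}{2s^{1/2}r^{3/2}}
\]
For small $\delta$ and large $\ell$, the terms containing $K$ use at most half of $c\ell r^{-5/2}$. The other half and the last term add up to at least $(c\ell h_0)^{1/2}s^{-1/4}r^{-2}$. Since $|\log s|\le4s^{-1/4}$, we get $LU\ge0$ for large $\ell$. Further, $U\le5/\varepsilon$ on the inner arc and $U\le\ell/\delta+K$ on the outer arc. For small $y_0$ we have $M-N\ge2/\delta$ on $O$, so $U\ge2\ell/\delta-K$ there. Hence $P_\varepsilon\ge c\varepsilon\ell$ on $O$, and (10) is proved for all $D$.

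To pass from the pole to the whole strip, introduce the compact set $\Omega=\{w\in\bar S:\ |x|\le x_*,\ r\ge\delta\}$. Take $x_*$ so large that for $|x|\ge x_*$ the horizontal drift is directed inward and exceeds $1$ in magnitude. Together with (9), this shows that from any point the solution reaches $\Omega$ or the pole in mean time at most $|x|+K$.

We also need a steering argument. Any smooth motion $x(t)$ is produced by some smooth $\xi$, with $y$ following its own equation. If the resulting path avoids the pole during a finite time, then all solutions with a nearby initial point and uniformly nearby increments of $\xi$ stay close to it. The Wiener process stays in any such tube with positive probability. By the Cameron--Martin formula and the Cauchy--Schwarz inequality, this remains true after the bounded drift of $\xi$ is added, uniformly in the starting time. A finite covering makes the bounds on probability and duration uniform over $\Omega$.

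Now let $\sigma$ be real. Then $dz=b(z)dt+d\xi$ with $b(z)=\tanh z-kz$. We first show that real solutions attract nearby complex ones. Synchronization of real solutions by additive noise is well known [8], and we use Eberle's method of reflection coupling [9]. Drive two real solutions by $W$ and $-W$ until they meet, and by the same noise afterwards. Their distance $\rho$ has drift at most $2-k\rho$ and noise $2\sqrt D\,dW$. Define $\omega$ by $\omega(0)=0$ and $\omega'(\rho)=1+\exp[(2/D)(4/k-\rho)]$. Then $\rho\le\omega\le K\rho$ and:
\[
2D\omega''+(2-k\rho)\omega'\le2-k\rho-2(\omega'-1)\le-k\rho/2
\]
The last inequality is checked separately for $\rho\le4/k$ and $\rho\ge4/k$. It follows that $\mathbf E\rho(t)\le Ke^{-4\zeta t}\rho(0)$ for some $\zeta>0$, with time counted from an arbitrary starting moment.

The difference of the means of two solutions does not depend on how they are coupled. Apply the last bound to two solutions with the same noise, which remain ordered, and let $\rho(0)\to0$. Fatou's lemma gives, for any real solution $\tilde x$:
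\[
\mathbf EJ(t)\le Ke^{-4\zeta t},\qquad J(t)=\exp\int_0^tb'(\tilde x)\,dt'
\]
Since $b'\le1$ on the real axis, summation over unit intervals gives $\mathbf E\sup_te^{2\zeta t}J(t)\le K$. So, with probability at least $1/2$, $J(t)\le2Ke^{-2\zeta t}$ for all $t$.

For a complex solution with the same noise put $d=|z-\tilde x|$. While $d\le1$, we have $(\log d)'\le b'(\tilde x)+K_1d$ with a constant $K_1$. On the event just described this gives $d(t)\le2Kd(0)e^{-\zeta t}$ as long as $d\le\min(1,\zeta/K_1)$. If $d(0)$ is below a fixed small number, the bound therefore holds forever, and $\psi\le d$ decays exponentially. Moreover, $(\log\psi)'=\operatorname{Im}b(z)/\psi$ differs from $b'(\tilde x)$ by at most $Kd$. For constant $\sigma$, the process $\tilde x$ is an ergodic diffusion with the stationary density stated in (II). This gives the first equality in (6) on our event, and integration by parts gives the second.

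From any point of $\Omega$, steer $x$ quickly outward to $\pm x_*$ and hold it there. For large $x_*$, equation (2) gives $\psi'\le-k\psi/2$, so $z$ comes as close as we wish to the real point $\pm x_*$. Consequently there is $p_0>0$ such that, from any point of $\Omega$ and at any time, the following happens with probability at least $p_0$: the solution never enters $r\le\delta/2$ and satisfies the conclusion of (II).

On the event $\tau=\infty$ the set $\Omega$ is visited at arbitrarily late times. At these times the conditional probability of the conclusion of (II) is at least $p_0$. By L\'evy's zero-one law this conditional probability converges to the indicator of that conclusion, so the indicator equals $1$. This proves (II).

For (I), choose $\delta$ and $x_*$ so that $w(0)\in\Omega$. Let a visit begin at $r=\delta/2$ and end at $r=\delta$. After each visit the probability of another is at most $1-p_0$, so the mean number of visits is at most $1/p_0$. By (10), the probability of ever reaching $r=\varepsilon$ is at most $Kp(\varepsilon)$. For the opposite bound, steer $x$ quickly to zero and hold it there. Since $\psi(0)>\psi_*$, the solution then moves along the axis toward the pole and passes through $iy_0$. So $O$ is reached with positive probability, and (10) applies. As $rF\to1$ at the pole, (5) follows. For $D\le2$ we have $p(\varepsilon)\to0$, so $\tau=\infty$. For $D>2$ blow-up from $O$ has positive probability, while survival has probability at least $p_0$. This proves (I).

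We turn to (III). For $D<2$, the bound (10) shows that the pole is not reached. We have also constructed a function $V_0\asymp r^{-\nu}$ with $\nu>0$ and $LV_0\le0$: it is $N$ for $D\le1$ and $M-Z$ for $1<D<2$. By (11) there is a fixed $B$ such that from $r=B\varepsilon$ the solution reaches $r=\varepsilon$ before $r=\delta$ with probability at most $1/2$. Let $t_\varepsilon$ be the supremum, over starting points with $r\le\varepsilon$, of the mean time spent in $r<\varepsilon$ before reaching $r=\delta$. By (9) it is finite, and $t_\varepsilon\le2B^2\varepsilon^2/D+t_\varepsilon/2$. So $t_\varepsilon\le K\varepsilon^2$. In the other direction, $Lr^2\le K$ shows that the mean time to go from $r=\rho/2$ to $r=\rho$ is at least $c\rho^2$. Thus, by (10), the mean time spent in $r<\varepsilon$ before reaching $r=\delta$ is at most $K\varepsilon^2p(\varepsilon)$ from $r=\delta/2$, and at least $c\varepsilon^2p(\varepsilon)$ from $O$.

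It remains to count these excursions. Each visit has conditional mean duration at least $c$, and the part of a visit left after time $T$ has bounded mean by (9). So the mean number of visits begun before $T$ is at most $K(T+1)$. This gives the upper bound in (III).

For the lower bound, note that $y$ decreases everywhere on the axis $x=0$, by the assumption on $\sigma_2$. From $\Omega$ we can therefore steer to $O$: hold $x$ at $\pm x_*$ until $y>y_0$, move quickly to the axis, and wait. Each attempt has bounded duration and succeeds with probability at least $c$. Since $Lx^2\le K$ throughout $S$, the mean time to return to $\Omega$ after a failure is bounded. Hence the conditional mean time between the beginnings of successive excursions from $O$ to $r=\delta$ is at most $K$. The mean number of them begun before $T$ is then at least $cT$ for large $T$. The part of the last excursion left after $T$ again has bounded mean. This proves (III). The constants in the limiting bounds do not depend on the initial point. So, by Fatou's lemma, any stationary distribution in $S$ gives the set $r<\varepsilon$ a probability $\asymp\varepsilon^2p(\varepsilon)$.

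Statement (III) has a consequence outside the modeling of the brain. A standard test of the complex Langevin method in lattice field theory is the one-pole model [10]:
\[
dz=\Big[\frac n{z-iy_p}-2\lambda z\Big]dt+\sqrt2\,dW,\qquad\lambda,\,y_p>0
\]
Put $w=\bar z+iy_p$ and multiply time by $n$. We obtain (3) in the invariant strip $0<y<y_p$, with $D=2/n$ and $h=(2\lambda/n)(iy_p-w)$. The horizontal drift is confining, $Lx^2\le K$, and $\operatorname{Im}h(0)>0$. If $\lambda y_p^2<2n$, then $y$ decreases everywhere on the axis. These are all the properties used in the proof of (III). Hence, for $n>1$ and $\lambda y_p^2<2n$, every stationary distribution in the strip satisfies:
\begin{equation}
\mathbf P\{|z-iy_p|<\varepsilon\}\asymp\begin{cases}\varepsilon^{n+1},&1<n<2\\ \varepsilon^3\log(1/\varepsilon),&n=2\\ \varepsilon^{4-2/n},&n>2\end{cases} \tag{17}
\end{equation}
Power tails of the drift have been seen numerically in such models [11], and boundary terms at the pole were studied in [12]. Formula (17) gives the exact exponent. It shows that the criterion of [11], which asks for exponential decay of the distribution of the drift, fails in this whole range of parameters. The range includes the case $n=2$, $y_p=1$, $\lambda=3.2$, in which the simulated distribution appeared to fall off exponentially toward the pole [10].

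Next we prove (IV). We adapt to (3) the cone estimate for the backward Loewner flow [13]. Fix a bounded time interval and numbers $c_0<c_1<c_2<2\sqrt2$. Choose $m_0$ so that $q=m_0^2/(1+m_0^2)>c_2^2/8$. In reversed time $u$, inside the half-disc $r\le\delta$, we have:
\[
dx=-xr^{-2}du+d\tilde\xi,\qquad dy/du=yr^{-2}-h_2
\]
Here $|\tilde\xi(u)-\tilde\xi(u')|\le c_1|u-u'|^{1/2}$ on intervals of some length $\Delta>0$. Let $\Gamma_m$ be the cone $|x|\le my$. We claim that there is $B>1$ with the following property for each $m\ge m_0$, provided $\delta$ is small depending on $m$. A backward solution which starts in $\Gamma_m$, possibly at the vertex, remains in $\Gamma_{Bm}$ while $u\le\Delta$ and it stays in the half-disc.

Indeed, suppose $x>my$ at time $u_1$; the other sign is treated in the same way. Count time from the last earlier moment in $\Gamma_m$, at which $x=x_0=my\ge0$. Afterwards $x/r^2\ge q/x$, so:
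\[
x(u)+I(u)\le x_0+c_1\sqrt u,\qquad I(u)=q\int_0^u\frac{du'}{x(u')}
\]
For $u>x_0^2/(c_2-c_1)^2$ the right side is less than $c_2\sqrt u$. There $v=I/\sqrt u$ lies in $[0,c_2)$ and satisfies:
\begin{equation}
u\frac{dv}{du}\ge\frac q{c_2-v}-\frac v2\ge\frac{2q-c_2^2/4}{2c_2}>0 \tag{18}
\end{equation}
So this can last only for a bounded interval of $\log u$. It follows that $x_0>0$, $u_1\le Kx_0^2$ and $x(u_1)\le Kx_0$, with $K$ independent of $m$. For small $\delta$ we also have $y(u_1)\ge x_0/m-HKx_0^2\ge x_0/(2m)$. This proves the claim.

Put $m_1=Bm_0$. By the claim, a solution which reaches the pole lies in $\Gamma_{m_1}$ during its final stay in the half-disc, within time $\Delta$ of $\tau$. Also, backward solutions from $\Gamma_{2m_1}$ stay in $\Gamma_{2Bm_1}$, where $0<dy/du\le1/y$ for small $\delta$. After decreasing $\Delta$, the backward flow over any time up to $\Delta$ is therefore defined, holomorphic and injective on a fixed sector $|x|<2m_1y$, $r<\delta'$.

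Fix $t_0$. Let $E$ be the set of values $w(t_0)$ of solutions which stay in the half-disc after $t_0$ and have $t_0<\tau\le t_0+\Delta$. Take one such solution. Let $G_t$ be the backward flow from $t$ to $t_0$, and put $\rho(t)=y(t)|G_t'(w(t))|$. In $\Gamma_{m_1}$, for small $r$:
\[
\frac{d\log\rho}{dt}=-\frac1{r^2}+\frac{h_2}y+\operatorname{Re}\Big(\frac1{w^2}-h'(w)\Big)\le-\frac{2y^2}{r^4}+\frac Kr\le-\frac c{r^2}
\]
Since $(\log y)'\ge-r^{-2}$ and $y\to0$, the integral of $r^{-2}$ diverges at $\tau$. So $\rho(t)\to0$.

Now fix a closed disc $\mathcal B$ inside the sector $|x|<2m_1y$, $r<2$, and disjoint from $\Gamma_{m_1}$. For $t$ near $\tau$ the set $G_t(r(t)\mathcal B)$ does not meet $E$, because solutions from $E$ lie in $\Gamma_{m_1}$. Apply Koebe's distortion and one-quarter theorems to $G_t(r(t)\,\cdot)$ on this fixed sector. They show that $G_t(r(t)\mathcal B)$ contains a disc of radius $c\rho(t)$ within distance $K\rho(t)$ of $w(t_0)$. Hence no point of $E$ is a Lebesgue density point of $E$, and $E$ has zero area. Every solution with $\tau<\infty$ passes through such a set at a rational $t_0$. The flow from time $0$ to $t_0$ is conformal on its domain. This proves the first part of (IV).

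For sharpness we use the square-root driving of [14]. Let $\varphi=0$, $\sigma=2\sqrt{2(T-t)}$ for $t\le T$, and $\sigma=0$ afterwards. Put $w=v\sqrt{T-t}$, $u=\log[T/(T-t)]$ and $\chi=1/(\sqrt2-v)$. While $\operatorname{Re}\chi\ge10$, equation (3) gives, for small $T$:
\[
\Big|\frac{dv}{du}-\frac{(v-\sqrt2)^2}{2v}\Big|\le K\sqrt T\,e^{-u/2},\qquad\Big|\frac{d\chi}{du}-\frac1{2v}\Big|\le K\sqrt T\,|\chi|^2e^{-u/2}
\]
In this region $|v-\sqrt2|\le0.1$, so $1/(2v)$ is within $0.03$ of $1/(2\sqrt2)$. Start with $|\chi-11|<1$ and $\operatorname{Im}\chi>0$, which describes an open subset of $S$. While $\operatorname{Re}\chi\ge10$ and $|\chi|\le12+u$, the last error is below $0.1$ if $T$ is small. Then $\operatorname{Re}(d\chi/du)>0$ and $|d\chi/du|<1$, so both inequalities persist for all $u$. Thus $v$ stays bounded, and all these solutions reach the pole at time $T$. This completes (IV).

Finally, we prove (V). The steady states are determined by:
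\begin{equation}
\cosh2x=\frac{\sin2\psi}{k\psi}-\cos2\psi,\qquad\sigma=x-\frac{\psi\sinh2x}{\sin2\psi} \tag{19}
\end{equation}
The first equation is solvable exactly when $\psi\ge\psi_*$. By symmetry we take $x\ge0$, and then $\sigma\le0$. Using $\cosh^{-2}z=2/(1+\cosh2z)$ and (19), we find that $\operatorname{Im}b'(z)<0$ for $x>0$, and:
\begin{equation}
\operatorname{Re}b'(z)=2k\psi^2[k-k_*(\psi)],\qquad k_*(\psi)=\frac{1-2\psi\cot2\psi}{2\psi^2} \tag{20}
\end{equation}
Differentiating $b(z)+k\sigma=0$ along the branch gives $k\,d\sigma/d\psi=|b'|^2/\operatorname{Im}b'<0$. So $|\sigma|$ increases strictly with $\psi$, which proves uniqueness. As $\psi\to\pi/2$, the point $z$ tends to the pole and $|\sigma|\to\infty$.

The Taylor series of $k_*$ in $\psi^2$ has positive coefficients, so $k_*$ increases from $2/3$ to $\infty$. Put $\psi_c=0$ for $k\le2/3$, and define $\psi_c$ by $k_*(\psi_c)=k$ otherwise. By (20), exponential stability is equivalent to $\psi>\psi_c$. For $k>1$ we have $b'(i\psi_*)=\cos^{-2}\psi_*-k>0$, so $\psi_c\ge\psi_*$ for all $k$. Hence (V) holds, and $\sigma_c$ is the limit of $|\sigma|$ in (19) as $\psi\to\psi_c$. For $k\le2/3$ it equals $k^{-1}\sqrt{1-k}-\operatorname{artanh}\sqrt{1-k}$.

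These results give the model definite properties by which it can be tested. By (V), a strong steady input supports a stable $C$-field. By (II), arbitrarily weak white noise eventually destroys it, and no bounded Lipschitz real input prescribed in advance can prevent this. With the imaginary input of (III) the bursts recur, and their exponent depends on $D$ alone. For a firing rate $f_0\tanh(f_1\alpha)$ with $f_0,f_1>0$, rescaling replaces $D$ by $Df_1/f_0$. The two transitions then occur at $D=f_0/f_1$ and $D=2f_0/f_1$. Above the second one the model can lose its solution in finite time, so an additional rule at the pole is needed.

All these statements concern the equations. They do not show that an imaginary field is present in the brain. We have also not treated the spatially nonuniform equation of [1], for which the invariant strip used above is not available. Whether propagation of signals prevents the extinction in (II) remains open.\vspace{0.5in}

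\textbf{REFERENCES}\vspace{0.3in}

[1] E. A. Novikov, ``Towards modeling of consciousness'', arXiv:nlin/0309043 (2003)

[2] E. A. Novikov, ``Quaternion dynamics of the brain'', arXiv:nlin/0311047 (2003); -- ``Manipulating consciousness'', arXiv:nlin/0403054 (2004); -- ``Imaginary fields'', arXiv:nlin/0502028 (2005); -- Chaos, Solitons \& Fractals, \textbf{25}, 1 (2005)

[3] E. A. Novikov, ``Towards conscious stochastic systems'', arXiv:1008.0449 (2010)

[4] M. Bauer, D. Bernard, and J. Houdayer, J. Stat. Mech., P03001 (2005)

[5] S. Rohde and O. Schramm, Ann. of Math., \textbf{161}, 883 (2005)

[6] J. Lind, Ann. Acad. Sci. Fenn. Math., \textbf{30}, 143 (2005)

[7] H. Tran, ``Loewner equation driven by complex-valued functions'', arXiv:1707.01023 (2017)

[8] H. Crauel and F. Flandoli, J. Dynam. Differential Equations, \textbf{10}, 259 (1998)

[9] A. Eberle, Probab. Theory Related Fields, \textbf{166}, 851 (2016)

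[10] G. Aarts, E. Seiler, D. Sexty, and I.-O. Stamatescu, ``Complex Langevin dynamics and zeroes of the fermion determinant'', arXiv:1701.02322 (2017)

[11] K. Nagata, J. Nishimura, and S. Shimasaki, Phys. Rev. D, \textbf{94}, 114515 (2016)

[12] E. Seiler, ``Complex Langevin: Boundary terms at poles'', arXiv:2006.04714 (2020)

[13] S. Rohde, H. Tran, and M. Zinsmeister, Rev. Mat. Iberoam., \textbf{34}, 937 (2018)

[14] W. Kager, B. Nienhuis, and L. P. Kadanoff, J. Stat. Phys., \textbf{115}, 805 (2004)

\end{document}
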